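\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}[lemma]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ztr}{\ZZ_{\mathrm{tr}}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\MSm}{\underline{\mathrm M}\mathrm{Sm}}
\newcommand{\uMDM}{\underline{\mathbf M}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\MDM}{\mathbf{MDM}^{\mathrm{eff}}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\cube}{\overline\square}
\newcommand{\ol}{\overline}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
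\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Cancellation for motives with modulus in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of motives with modulus of Kahn, Miyazaki, Saito and Yamazaki enlarges Voevodsky's category of effective motives so as to include invariants that are not $\A^1$-homotopy invariant.

We prove that the Tate twist is fully faithful on effective motives with modulus over every perfect field. The coefficients are integral, and no resolution of singularities is assumed.

The main step is a moving lemma for Nisnevich cohomology classes of finite correspondences on a relative projective line. It takes the place of the strict homotopy invariance theorem in Voevodsky's argument.
\end{abstract}

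\maketitle

\section{Introduction}

Voevodsky's cancellation theorem \cite{V} says that, over a perfect field $k$, the Tate twist is fully faithful on $\mathbf{DM}^{\mathrm{eff}}(k)$. Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1,KMSY3} replaced smooth schemes by modulus pairs $(\ol X,X^\infty)$, and the affine line by the cube $\cube=(\PP^1,\infty)$. They obtained tensor triangulated categories $\MDM(k)\subset\uMDM(k)$, generated by proper and by arbitrary modulus pairs respectively. In both, $\ZZ(1)[2]$ is the reduced motive of $(\PP^1,\emptyset)$. We prove the cancellation theorem for these categories.

\begin{theorem}\label{th:main}
Let $k$ be a perfect field of any characteristic.

1) For all $M,N\in\uMDM(k)$ the map
\[\Hom(M,N)\to\Hom(M(1),N(1))\]
is bijective.

2) The same holds in $\MDM(k)$ and in the category of geometric motives $\MDM_{\mathrm{gm}}(k)$. In particular, $\MDM_{\mathrm{gm}}(k)$ embeds fully faithfully in the category $\mathbf{MDM}_{\mathrm{gm}}(k)$ obtained by inverting $\ZZ(1)$.
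\end{theorem}

The closest earlier results are the cancellation theorems of Merici and Saito \cite{MS} for reciprocity sheaves and for a class of cube invariant sheaves. These concern abelian categories of sheaves. For the triangulated categories, cancellation is inherited from \cite{V} whenever motives with modulus reduce to Voevodsky's motives, as they do with finite coefficients in characteristic zero \cite{Ma}. The analogous question for logarithmic motives is raised in \cite[\S4.5]{O}.

Voevodsky's proof has two parts. The first is a trace: a correspondence from $X\times\mathbb G_m$ to $Y\times\mathbb G_m$ is cut with a divisor of high degree and pushed forward to $X\times Y$. The second passes from presheaves to sheaves by strict homotopy invariance. The general analogue of strict homotopy invariance for $\cube$ is among the open problems listed in \cite{KMSY3}, and we do not use it. Instead we apply the trace directly to the Nisnevich cohomology of $X\times\PP^1$.

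A cocycle consists of correspondences $W$ from schemes $V$ \'etale over $X\times\PP^1$ to $Y\times\PP^1$. The trace is defined if the closure of the image of $W$ in $X\times\PP^1\times\PP^1$ is a family of curves over $X$. We then call $W$ \emph{equidimensional}. The graph of the function $x/y$ on an open part of $\A^2\times\PP^1$ shows that the condition is not automatic. Our main geometric result removes this obstruction over the generic point of $X$.

\begin{theorem}[Moving lemma, see Theorem \ref{th:moving}]
Over an infinite function field, the cohomology of $\PP^1$ with coefficients in equidimensional correspondences and with coefficients in all correspondences have quasi-isomorphic Suslin complexes.
\end{theorem}

The homotopies in this lemma have high degree, so they violate the modulus condition on $\cube$. For this reason we work in a larger category of \emph{triples}, where part of the boundary may carry no modulus. It contains an affine line on which all polynomial maps are allowed, and which receives a map from $\cube$. On triples, homotopy invariant presheaves with descent are detected at generic points (Proposition \ref{pr:generic}). So we prove cancellation on triples and then restrict to modulus pairs.

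The trace and the use of the transposition in Section \ref{s:equi} are adapted from \cite{V}. The moving lemma combines Bloch's subdivision of cubes by blow-ups of faces \cite{B,L} with Suslin's method of reaching equidimensionality by self-maps of high degree that preserve faces \cite{S}. As in \cite{D}, a separate move is chosen for each finitely generated subpresheaf.

\subsection{Remarks on the base field.}
Perfectness is used in Proposition \ref{pr:generic}, where subvarieties must be generically smooth. Finite fields are allowed. The function fields in Section \ref{s:moving} need not be perfect.

\subsection{Notation.}
Schemes are separated and of finite type over $k$, except for generic fibres and the limits in the Appendix. Unless stated otherwise, presheaves take values in the derived $\infty$-category of abelian groups, and colimits are homotopy colimits. We write $|W|$ for the support of a cycle $W$. A \emph{relative divisor} is an effective Cartier divisor that is flat over the base.

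\section{Correspondences and motives with modulus.}

In this section we recall what we need from \cite{KMSY1,KMSY3} and introduce triples.

\begin{definition}
(i) A \emph{triple} $X=(\ol X,X^\circ,X^\infty)$ consists of a reduced scheme $\ol X$, a smooth dense open subscheme $X^\circ$, and an effective Cartier divisor $X^\infty$ on $\ol X$ disjoint from $X^\circ$. It is a \emph{modulus pair} if $X^\circ=\ol X-|X^\infty|$. We put
\[X\otimes Y=(\ol X\times\ol Y,\ X^\circ\times Y^\circ,\ X^\infty\times\ol Y+\ol X\times Y^\infty).\]

(ii) A \emph{place} of $X$ is a point $x\colon\Spec F\to X^\circ$ together with a valuation ring $O\supset k$ of the field $F$, such that $x$ extends to $\Spec O\to\ol X$. Its \emph{modulus} $m_X(x,O)\subset O$ is the ideal of the pullback of $X^\infty$.

(iii) A cycle $W$ on $X^\circ\times Y^\circ$ is \emph{admissible} if the following holds for every field-valued point $(x,y)$ of $|W|$: whenever $(x,O)$ is a place of $X$, the pair $(y,O)$ is a place of $Y$ and $m_X(x,O)\subset m_Y(y,O)$.

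(iv) $\Cor(X,Y)=\Ztr(Y)(X)$ is the group of admissible finite correspondences from $X^\circ$ to $Y^\circ$. Morphisms in the category $\Tri$ of triples are the maps $X^\circ\to Y^\circ$ with admissible graph.
\end{definition}

Admissibility may be checked after extending the valued field, so it is preserved by composition and by tensor products. For a prime correspondence it means that the closure is proper over $\ol X$ and that $X^\infty\geq Y^\infty$ on its normalisation; this follows from the valuative criteria. Hence on modulus pairs we recover the correspondences of \cite{KMSY1}, and their category $\MSm$ is a full subcategory of $\Tri$.

We regard a smooth scheme $T$ as the triple $(\ol T,T,0)$, where $\ol T$ is any reduced compactification. Every map $X^\circ\to T$ is then a morphism $X\to T$. Thus
\[\A^1=(\PP^1,\A^1,0),\qquad\cube=(\PP^1,\A^1,\infty),\]
and there is a morphism $\cube\to\A^1$. The triple $P=\PP^1$ is the modulus pair $(\PP^1,\emptyset)$.

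A \emph{model} of $X$ is a proper morphism $\ol X'\to\ol X$ that is an isomorphism over $X^\circ$, with $\ol X'$ reduced and $X^\circ$ dense in it. It defines a triple isomorphic to $X$. Every morphism of triples extends to a model of its source. A triple $V$ is \emph{\'etale over $X$} if $\ol V$ is \'etale over a model of $X$ and has the induced interior and modulus. A presheaf \emph{has descent} if its restriction to the \'etale $\ol X$-schemes satisfies Nisnevich descent for every $X$. This is a condition on distinguished squares and on the empty scheme, so it is preserved by colimits.

\begin{lemma}[see the Appendix]\label{lm:R}
Let $j\mapsto B_j$ be a functor from a small category $\cJ$ to $\Tri$. Let $F$ be a presheaf on the category of pairs $(j,V)$ with $V$ \'etale over $B_j$. There is a presheaf $RF$ on $\cJ$ with
\[RF(j)=\colim_{\ol B}R\Gamma_{\Nis}(\ol B,F(j,-)),\]
where $\ol B$ runs over the models of $B_j$. The construction commutes with colimits in $F$. It is natural for functors of pairs that preserve distinguished squares, empty triples and the objects $(j,B_j)$.

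If $F$ is a presheaf on $\Tri$ and $B=\id$, then $F\to RF$ is the universal map to a presheaf with descent. Moreover, $RF=0$ if every cohomology class of $F$ dies on a Nisnevich cover of a model.
\end{lemma}

Put $Z(Y)=R\Ztr(Y)$. Let $\mathcal D$ be the derived category of Nisnevich sheaves with transfers on modulus pairs.

\begin{theorem}[{\cite[Theorem 2]{KMSY1}, \cite[\S\S3--5]{KMSY3}}]\label{th:KMSY}
The category $\mathcal D$ is a tensor category, compactly generated by the objects $\Ztr(X)$ for modulus pairs $X$. These satisfy Mayer--Vietoris for distinguished squares, and
\[\Ztr(X)\otimes\Ztr(Y)=\Ztr(X\otimes Y),\qquad R\Hom_{\mathcal D}(\Ztr(X),\Ztr(Y))=Z(Y)(X).\]
The category $\uMDM(k)$ is the tensor localisation of $\mathcal D$ at the maps $\Ztr(X\otimes\cube)\to\Ztr(X)$. It is compactly generated by the images $M(X)$ of the $\Ztr(X)$. The tensor functors $\MDM_{\mathrm{gm}}(k)\to\MDM(k)\to\uMDM(k)$ are fully faithful.
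\end{theorem}

\begin{definition}
For a presheaf $F$ on $\Tri$ and a triple $N$ put
\[F^N(X)=F(X\otimes N),\qquad SF=\colim_{[n]\in\Delta^{\mathrm{op}}}F^{\Delta^n},\]
where $\Delta^n$ is the algebraic simplex.
\end{definition}

The usual simplicial homotopy shows that $SF$ is \emph{$\A^1$-invariant}, meaning that $SF\simeq(SF)^{\A^1}$. It also shows that the two ends of a map $F\to G^{\A^1}$ induce homotopic maps $SF\to SG$. If $F$ has descent, so does $SF$.

\begin{definition}
Let $e\in\Cor(P,P)$ be the identity minus the constant map to $\infty$. It is an idempotent, and it cuts out $\ZZ(1)[2]$ from $M(P)$. For a triple $Y$ put
\[A_Y=Z(Y\otimes P)^P.\]
Let $\varepsilon\colon A_Y\to\widetilde A_Y$ be the projection to the summand cut out by the actions of $e$ on the two copies of $P$. Let
\[\eta\colon Z(Y)\to\widetilde A_Y\subset A_Y\]
be the map induced by $\alpha\mapsto\alpha\otimes e$.
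\end{definition}

\section{Equidimensional correspondences}\label{s:equi}

In this section we invert $\eta$ up to homotopy on the part of $A_Y$ that comes from equidimensional correspondences.

Let $\mathcal E$ be the category of pairs $(X,V)$ with $V$ \'etale over $X\otimes P$, as in Lemma \ref{lm:R} for the functor $X\mapsto X\otimes P$. Put
\[\cZ_Y(X,V)=\Cor(V,Y\otimes P),\qquad\text{so that }R\cZ_Y=A_Y.\]
We write $s$ for the coordinate on the source copy of $P$, and $t$ for the coordinate on the target copy.

\begin{definition}
For $W\in\cZ_Y(X,V)$ let $H(W)\subset X^\circ\times\PP^1_s\times\PP^1_t$ be the closure of the image of $|W|$. It is a divisor, and each of its components dominates a component of $X^\circ\times\PP^1_s$.

We call $W$ \emph{equidimensional} if $H(W)$ contains no fibre over $X^\circ$, that is, if $H(W)$ is a relative divisor. It has \emph{level} $\leq d$ if, in addition, every irreducible component of every geometric fibre of $H(W)$ has degree $\leq d$ in $s$ and in $t$.
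\end{definition}

We have $H(W+W')\subset H(W)\cup H(W')$ and $H(f^*W)\subset f^{-1}H(W)$. So the correspondences of level $\leq d$ form a subpresheaf of groups $\cZ^d_Y\subset\cZ_Y$. Put $A^d_Y=R\cZ^d_Y$, and let $\iota\colon A^d_Y\to A_Y$ be the natural map. If $V$ is \'etale over $X$ and $\alpha\in\Cor(V,Y)$, then $\alpha\otimes e\in\cZ^1_Y(X,V\otimes P)$. Hence $\eta$ lifts to a map $Z(Y)\to A^1_Y$, which we also denote by $\eta$.

\begin{proposition}\label{pr:rho}
For every $d\geq1$ there is a map $\rho\colon A^d_Y\to Z(Y)$ such that
\[\rho\eta\simeq\id,\qquad S(\eta\rho)\simeq S(\varepsilon\iota).\]
\end{proposition}

The map $\rho$ passes through the following presheaf.

\begin{definition}
For a relative divisor $D\subset X^\circ\times\PP^1$, let $\cQ_{Y,D}(X,V)$ be the group of admissible cycles on $V^\circ\times Y^\circ$ each of whose components is finite over $V^\circ$, lies over $D$, and dominates a component of $X^\circ$. Put $\cQ_Y(X,V)=\bigcup_D\cQ_{Y,D}(X,V)$.
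\end{definition}

These cycles are equidimensional of relative dimension zero over the smooth scheme $X^\circ$. So pullback of cycles makes $\cQ_Y$ a presheaf on $\mathcal E$. An element of $\cQ_Y(X,X\otimes P)$ is finite over $X^\circ$. Since $\PP^1$ is proper, push-forward gives a map
\begin{equation}\label{eq:push}
\cQ_Y(X,X\otimes P)\to\Cor(X,Y),
\end{equation}
which is natural in $X$.

\begin{lemma}\label{lm:trace}
(a) The map \eqref{eq:push} extends uniquely to $\tr\colon R\cQ_Y\to Z(Y)$. More generally, maps from $R\cQ_Y$ to a presheaf with descent are determined by their restriction to $\cQ_Y(-,-\otimes P)$.

(b) Let $\xi$ be a section of $X\otimes P\to X$. Intersection with $\xi$, followed by $\tr$, is the pullback $\xi^*\colon Z(Y)(X\otimes P)\to Z(Y)(X)$, naturally in $(X,\xi)$.
\end{lemma}

\begin{proof}
(a) Cycles satisfy \'etale descent, and a place lifts to any Nisnevich cover after henselisation. So $\cQ_Y(X,-)$ is a Nisnevich sheaf on each model, and $H^0R\cQ_Y(X)=\cQ_Y(X,X\otimes P)$. By Lemma \ref{lm:R} it remains to show that a class in $H^iR\cQ_Y(X)$, $i>0$, dies on a Nisnevich cover of a model of $X$.

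The class comes from $H^i_{\Nis}(\ol B,\cQ_{Y,D})$ for some model $\ol B$ of $X\otimes P$ and some $D$. The sheaf $\cQ_{Y,D}$ is supported on the closure $\ol D\subset\ol B$, which is proper over $\ol X$ and finite flat over $X^\circ$. By flattening \cite{RG} we may replace $\ol X$ by a model, and $\ol B$ by its strict transform, so that $\ol D$ is finite over $\ol X$. Finite direct images are exact in the Nisnevich topology, and the claim follows.

(b) The intersection lies in $\cQ_{Y,\xi}(X,V)=\Cor(\xi^{-1}V,Y)$. The functor $V\mapsto\xi^{-1}V$ induces a map $R\cQ_{Y,\xi}\to Z(Y)$, and its composite with the intersection map is $\xi^*$. It agrees with $\tr$ on global sections. The proof of (a) applies to $\cQ_{Y,\xi}$, so the two maps agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rho}]
Let $b>d$ and $W\in\cZ^d_Y(X,V)$. The irreducible curve $\{t=s^b\}$ is not a component of any fibre of $H(W)$. So it cuts $H(W)$ in a relative divisor of $X^\circ\times\PP^1_s$. Hence it meets $W$ properly, and
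\[c_b(W)=W\cdot\{t=s^b\}\in\cQ_Y(X,V).\]
The map $c_b$ commutes with pullback, by associativity of proper intersections. Write $eW=(\id_Y\otimes e)\circ W$; this cycle again has level $\leq d$. Let $\rho$ be the map induced by $W\mapsto c_b(eW)$, followed by $\tr$. The curve $\{t=s^b\}$ meets the diagonal in degree $b+1$ and the line $\{t=\infty\}$ in degree $b$. So $\rho\eta$ is the canonical map on $\Ztr(Y)$, and therefore $\rho\eta\simeq\id$.

We now show that the second relation holds for large $b$. For smooth projective varieties, finite correspondences modulo $\A^1$-homotopy are cycles modulo rational equivalence \cite[Theorem 7.1]{FV}. The cycle $e\otimes e$ is rationally equivalent to $(\infty,\infty)\times(\PP^1)^2$, which is invariant under the transposition $\tau$ of the target. So there is a finite correspondence
\[\theta\colon\A^1_\lambda\times\PP^1_u\times\PP^1_t\rightsquigarrow\PP^1_{t'}\times\PP^1_w,\qquad\theta_0=e\otimes e,\quad\theta_1=\tau\circ(e\otimes e).\]
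Put $\Pi=\A^1_\lambda\otimes P_u$. Composing $\id_\Pi\otimes W$ with $\id_Y\otimes\theta$ gives
\[\theta W\in\cZ_{Y\otimes P}(X\otimes\Pi,V\otimes\Pi),\]
where $w$ is now the target coordinate.

The fibre of $H(\theta W)$ at $(x,\lambda,u)$ lies in the image of the curve $H(W)_x$ under the finite correspondence $t\mapsto w$ given by $|\theta|$ at $(\lambda,u)$. The components of $H(W)_x$ and the points $(\lambda,u)$ vary in families of finite type. So $\theta W$ has level $\leq d'$ for some $d'\geq d$ depending only on $d$ and $\theta$. Take $b>d'$. Then $W\mapsto c_b(\theta W)$, followed by $\tr$, defines a homotopy
\[A^d_Y\to Z(Y\otimes P)^{\Pi}=A_Y^{\A^1}.\]

At $\lambda=0$ the cycle $c_b(\theta W)$ is $c_b(eW)\otimes e$. By Lemma \ref{lm:trace}(a), $\tr$ commutes with $-\otimes e$. So this end of the homotopy is $\eta\rho$.

At $\lambda=1$ the cycle is the intersection of the pullback of $eW$ to $V\otimes P_u$ with the divisor $\{u=s^b\}-b\{s=\infty\}$. In homogeneous coordinates, the equation
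\[u=(1-\mu)s^b+\mu s\]
defines a relative divisor of degree $b$ over $\A^1_\mu\times\PP^1_u$. At $\mu=1$ it is $\{s=u\}+(b-1)\{s=\infty\}$. Intersecting with it gives a second homotopy, which ends at the trace of
\[eW\cdot(\{s=u\}-\{s=\infty\}).\]
By Lemma \ref{lm:trace}(b) this last map is $\varepsilon\iota$.
\end{proof}

\section{Moving lemma.}\label{s:moving}

Let $X$ be a triple with connected interior and function field $\kappa$. Its \emph{generic point} $\cK=\cK_X$ is the pro-object formed by the triples $(\ol X,X_1,X^\infty)$, where $X_1$ runs over the dense open subsets of $X^\circ$. Presheaves, models and \'etale objects are extended to $\cK\otimes N$ by passing to the colimit over $X_1$. Lemma \ref{lm:R} extends in the same way.

\begin{theorem}\label{th:moving}
If $\kappa$ is infinite, then $\colim_d SA^d_Y(\cK)\to SA_Y(\cK)$ is an equivalence.
\end{theorem}

We first reduce this to a statement about polynomial maps. Let $U$ be one of the two standard affine charts of $\PP^1$, or their intersection. It carries the triple structure $(U,U,0)$ induced from $P$. After replacing $s$ by $1/s$ if necessary, $U\subset\A^1_s$.

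Let $\Aff$ be the category of affine spaces over $\kappa$ and polynomial maps. Let $\Aff_U$ have the same objects, and as morphisms the maps $T'_U\to T_U$ over $U_\kappa$, where $T_U=T\times_kU$. Affine spaces carry no modulus, so every such map defines a morphism
\[\cK\otimes T'\otimes U\to\cK\otimes T\otimes U.\]

By a \emph{section over $T$} we mean an element $W\in\Cor(V,Y\otimes P)$ with $V$ \'etale over $\cK\otimes T\otimes U$. Sections pull back along morphisms of $\Aff_U$. Let $I(W)\neq0$ be the ideal on $T_U$ generated by the coefficients of a binary form defining $H(W)\subset T_U\times\PP^1_t$. Let $\Omega(W)\subset T_U$ be the open set where $I(W)$ is the unit ideal.

The section $W$ is equidimensional for some $X_1$ exactly when $\Omega(W)$ meets every fibre of $T_U\to T$. Indeed, the points of $X_1\times\A^n$ over which $H(W)$ contains the whole fibre form a closed set. If this set misses the generic fibre $T$, it can be removed by shrinking $X_1$.

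We shall use the following property of a map $\psi\colon T'_U\to T_U$:
\begin{equation}\label{eq:inv}
\text{if $\psi^*I(W)$ is invertible at a point $y$, then $y\in\Omega(\psi^*W)$.}
\end{equation}
To see this, write the pulled back form near $y$ as a nonzero function times a form whose coefficients generate the unit ideal. The components of $H(\psi^*W)$ dominate $T'_U$, so they lie in the zero locus of the second factor.

Now fix sections $W_1,\dots,W_r$ over $T$. For $\varphi\colon T'_U\to T_U$ put $\Omega(\varphi)=\bigcap_j\Omega(\varphi^*W_j)$. By \eqref{eq:inv},
\begin{equation}\label{eq:open}
\psi^{-1}\Omega(\varphi)\subset\Omega(\varphi\psi).
\end{equation}
Hence
\[h(T')=\{\varphi\colon T'_U\to T_U\mid\Omega(\varphi)\text{ meets every fibre over }T'\}\]
is a presheaf of sets on $\Aff$.

\begin{proposition}\label{pr:contr}
If $\kappa$ is infinite, the simplicial set $h(\Delta^\bullet)$ is weakly contractible.
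\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:moving}]
By Mayer--Vietoris for the two charts, we may replace cohomology over $P$ by cohomology over $U$.

The simplicial set of maps from $\Delta^\bullet$ to an affine space is contractible, both in $\Aff$ and in $\Aff_U$. By Quillen's Theorem A \cite[Theorem 4.1.3.1]{Lu}, the colimit of a presheaf on either category is computed on $\Delta^\bullet$.

Let $\cJ$ be the category of pairs $(T,G)$, where $G$ is a subpresheaf of groups of $\cZ_Y$ on the objects \'etale over $\cK\otimes T\otimes U$, generated by finitely many sections. A morphism $(T',G')\to(T,G)$ is a morphism $\varphi$ of $\Aff_U$ with $\varphi^*G\subset G'$. Here $\varphi^*G$ is generated by the pulled back sections. Let $\cJ_0\subset\cJ$ be the subcategory in which $G$ consists of equidimensional sections and $\varphi$ comes from $\Aff$. Lemma \ref{lm:R} gives a presheaf
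\[\Gamma(T,G)=R\Gamma(\cK\otimes T\otimes U,G)\]
on $\cJ$.

The functors $\cJ^{\mathrm{op}}\to\Aff_U^{\mathrm{op}}$ and $\cJ_0^{\mathrm{op}}\to\Aff^{\mathrm{op}}$ are cocartesian fibrations with filtered fibres. Taking colimits first along the fibres, we identify the map in the theorem with
\[\colim_{\cJ_0^{\mathrm{op}}}\Gamma\to\colim_{\cJ^{\mathrm{op}}}\Gamma.\]
By Theorem A it suffices to show that each comma category $\cJ_0/(T,G)$ is weakly contractible.

Let $h$ be the presheaf attached to a set of generators of $G$. Forgetting $G'$ maps the comma category to the category of elements of $h$. This functor has a right adjoint, given by $G'=\varphi^*G$. So the comma category has the homotopy type of $\colim h\simeq h(\Delta^\bullet)$, and Proposition \ref{pr:contr} applies.
\end{proof}

By a \emph{cubical complex} we mean a union of faces of the cube $\A^N$, where faces are cut out by equations $x_i=0$ and $x_i=1$. We regard it as a presheaf of sets on $\Aff$. Homotopical terms applied to such a presheaf $K$ refer to $K(\Delta^\bullet)$. Each face is contractible, so $K$ has the homotopy type of the corresponding subcomplex of $[0,1]^N$. Compatible polynomial functions on the faces of $K$ extend to $\A^N$. This is seen from the tensor powers of the basis $1-x,\ x,\ x^j(1-x)$, $j\geq1$, of $\kappa[x]$.

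The proof of Proposition \ref{pr:contr} has two steps. A subdivision makes a given map acceptable over the vertices, and then a perturbation depending on $s$ makes it acceptable everywhere.

\begin{lemma}\label{lm:subdiv}
Let $K_0\subset\A^N$ be a cubical complex and $g\colon\A^N_U\to T_U$ a morphism of $\Aff_U$. There are cubical complexes $L_0\subset L$ and a map $\pi\colon L\to\A^N$ of presheaves on $\Aff$ such that:
\begin{itemize}
\item[(1)] $L$ is contractible, and $\pi$ restricts to a weak equivalence $L_0\to K_0$;
\item[(2)] for every cube $F$ of $L$, the set $\Omega(g\pi|_F)$ meets the fibre over each vertex of $F$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:perturb}
Let $L\subset\A^n$ be a cubical complex, and let $g_F\colon F_U\to T_U$ be compatible maps on its cubes. Suppose that $\Omega(g_F)$ meets the fibre over each vertex of $F$, for all $F$. Put
\[\Psi_\lambda(z,s)=\bigl((z_i+\lambda z_i(1-z_i)s^{m^i})_{1\leq i\leq n},\ s\bigr).\]
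For large $m$ and every cube $F$ we have $g_F\Psi_1\in h(F)$. If $g_F\in h(F)$, then moreover $g_F\Psi\in h(F\times\A^1_\lambda)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:contr}]
It suffices to show that every map to $h(\Delta^\bullet)$ from a finite ordered simplicial complex $K$, possibly empty, factors up to homotopy through a contractible space. Such a map is a map $|K|\to h$ from the algebraic realisation of $K$.

We first replace $|K|$ by a cubical complex. Let $1,\dots,N$ be the vertices of $K$. For a simplex $\sigma$ let $K_0(\sigma)\subset\A^N$ be the union of the faces on which $x_i=0$ for all $i\notin\sigma$ and $x_i=1$ for some $i\in\sigma$. These complexes are contractible, and they intersect as the simplices do. Let $K_0$ be their union. Extending polynomial maps cube by cube, we get a map $K_0\to|K|$ that carries $K_0(\sigma)$ into $|\sigma|$. It is a weak equivalence.

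The composite $K_0\to h$ extends to a map $g\colon\A^N_U\to T_U$. Apply Lemma \ref{lm:subdiv} to $g$, and then Lemma \ref{lm:perturb} to $g\pi$. The map $\pi$ does not depend on $s$, so $g\pi$ carries $L_0$ into $h$. Hence $g\pi\Psi\colon L_0\times\A^1\to h$ is a homotopy from $g\pi|_{L_0}$ to the rest-riction of $g\pi\Psi_1\colon L\to h$. Since $L$ is contractible, we are done.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:subdiv}]
Let $\Sigma_0$ be the fan of coordinate orthants in $\mathbb R^N$. To the cone spanned by $e_i$ $(i\in J_0)$ and $-e_i$ $(i\in J_1)$ attach the face
\[\{x_i=0\ (i\in J_0),\quad x_i=1\ (i\in J_1)\}.\]
An orthant corresponds to a vertex. At that vertex we use the coordinates $y_i=x_i$ or $y_i=1-x_i$ that vanish there.

Choose generators of the ideal $I=\prod_jI(g^*W_j)$. For each orthant, expand them in the coordinates $y$, with coefficients in $\kappa(s)$. Choose a regular subdivision $\Sigma$ of $\Sigma_0$ with the following property: on each cone of $\Sigma$ in that orthant, the linear forms $w\mapsto\sum_i\alpha_i|w_i|$ of the occurring monomials $y^\alpha$ are totally ordered. Let $w_1,\dots,w_n$ be the primitive generators of the rays of $\Sigma$. We identify a cone with its set of rays.

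For a cone $\sigma\in\Sigma$ let $F_\sigma\subset\A^n$ be the face $\{z_l=1\text{ for }l\notin\sigma\}$. Put $L=\bigcup_\sigma F_\sigma$. All these faces contain $(1,\dots,1)$, so $L$ is contractible. For $c\in(\kappa-\{0,1\})^N$ define $\pi$ on $F_\sigma$ by
\[\begin{aligned}
x_i&=c_i\prod_{l\in\sigma}z_l^{w_{l,i}}&&\text{if the $i$-th coordinate is $\geq0$ on $\sigma$},\\
1-x_i&=(1-c_i)\prod_{l\in\sigma}z_l^{-w_{l,i}}&&\text{if it is $\leq0$ on $\sigma$}.
\end{aligned}\]
When both cases apply, both formulas give $x_i=c_i$. So the maps are compatible.

The cubes of $L$ correspond to pairs of cones $\sigma'\subset\sigma$. Such a cube is cut out in $F_\sigma$ by $z_l=0$, $l\in\sigma'$. It is mapped by $\pi$ into the face $\Phi(\sigma')$ attached to the smallest cone of $\Sigma_0$ containing $\sigma'$.

For a face $\Phi$ of $\A^N$, let $L(\Phi)$ be the union of the cubes with $\Phi(\sigma')\subset\Phi$. The standard triangulation of cubes identifies it with the order complex of the poset $\{\sigma'\mid\Phi(\sigma')\subset\Phi\}$. If $\Phi$ is a proper face, the relative interiors of these cones partition the open star in $\Sigma_0$ of the cone attached to $\Phi$. So $L(\Phi)$ is a deformation retract of that open star, which is convex. Thus every $L(\Phi)$ is contractible. Also $L(\Phi)\cap L(\Phi')=L(\Phi\cap\Phi')$. Hence $L_0=\bigcup_{\Phi\subset K_0}L(\Phi)$ satisfies (1).

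By \eqref{eq:open} it is enough to check (2) for $F_\sigma$ with $\sigma$ maximal. As $\sigma$ is regular, $\pi|_{F_\sigma}$ is the monomial map
\[y_i=\prod_{l\in\sigma}(z'_l)^{|w_{l,i}|},\qquad z'_l=\gamma_lz_l,\]
where $c\mapsto\gamma$ is an open immersion into $\mathbb G_m^N$. By the choice of $\Sigma$, one of the occurring monomials divides all the others when written in $z'$. So the pullback of $I$ is a monomial times an ideal containing a polynomial $q_\sigma(z')\in\kappa(s)[z']$ with $q_\sigma(0)\neq0$.

For each vertex $z$ of $F_\sigma$, the value $q_\sigma(\gamma z)$ is then a nonzero polynomial in $\gamma$. Since $\kappa$ is infinite, we can choose $c$ so that none of these finitely many values vanishes. For this $c$, the ideal $\pi^*I$ is invertible at the generic point of the fibre over each vertex, and hence so is each of its factors. Now \eqref{eq:inv} gives (2).
\end{proof}

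\begin{proof}[Proof of Lemma \ref{lm:perturb}]
The map $\Psi_\lambda$ preserves all faces. For every cube $F$ of $L$ and every face $F'\subset F$, the open set $\Omega(g_F)$ meets $F'_U$, because $F'$ has a vertex. Choose a nonzero polynomial $q_{F,F'}(z,s)$ on $F'_U$ that vanishes outside $\Omega(g_F)$. Take $m\geq2$ larger than the degrees of all these polynomials.

Let $(z,\lambda)$ be a geometric point of $F\times\A^1$ with $\lambda\neq0$, and let $F'$ be the smallest face containing $z$. For each free coordinate $i$ of $F'$, the scalar $a_i=\lambda z_i(1-z_i)$ is nonzero. So
\[q_{F,F'}\bigl((z_i+a_iv_i)_i,\ s\bigr)\]
is a nonzero polynomial in $s$ and the $v_i$, of degree $<m$ in each variable. The substitution $v_i=s^{m^i}$ sends its monomials to distinct powers of $s$, so it remains nonzero. Thus $\Psi$ maps the generic point of the fibre over $(z,\lambda)$ into $\Omega(g_F)$.

For $\lambda=0$ the same conclusion holds if $g_F\in h(F)$. Both claims now follow from \eqref{eq:open}.
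\end{proof}

\section{Proof of the result}

We first prove cancellation on triples, and then deduce Theorem \ref{th:main}.

\begin{theorem}\label{th:triples}
For every triple $Y$ the map $S\eta\colon SZ(Y)\to S\widetilde A_Y$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\cK$ be the generic point of a connected triple of positive dimension. Its function field is infinite.

By Theorem \ref{th:moving}, a cohomology class of $S\widetilde A_Y(\cK)$ has the form $\varepsilon\iota(x)$, where $x$ is a class of some $SA^d_Y(\cK)$. By Proposition \ref{pr:rho} it equals $\eta\rho(x)$. So $S\eta$ is surjective on cohomology at $\cK$.

Suppose that $\eta(y)=0$ for a class $y$ of $SZ(Y)(\cK)$. By Theorem \ref{th:moving}, $\eta(y)$ already vanishes in some $SA^d_Y(\cK)$. Then $y=\rho\eta(y)=0$.

So the cone of $S\eta$ vanishes at $\cK$. It has descent and is $\A^1$-invariant, and Proposition \ref{pr:generic} below shows that it is zero.
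\end{proof}

\begin{proposition}\label{pr:generic}
Let $E$ be an $\A^1$-invariant presheaf on $\Tri$ with descent. If $E(\cK_X)=0$ for all connected $X$ of positive dimension, then $E=0$.
\end{proposition}

For a nowhere dense closed subset $C\subset X^\circ$ write $X\setminus C=(\ol X,X^\circ-C,X^\infty)$. Let $E_C(X)$ be the fibre of $E(X)\to E(X\setminus C)$.

\begin{lemma}[see the Appendix]\label{lm:exc}
Let $E$ be a presheaf on $\Tri$ with descent.

(a) The presheaf $X_1\mapsto E(\ol X,X_1,X^\infty)$ on the dense open subsets of $X^\circ$ satisfies Mayer--Vietoris.

(b) Let $f\colon X'\to X$ be a morphism that is \'etale on interiors and induces an isomorphism $f^{-1}(C)\simeq C$. Suppose that every place of $X$ supported on $C$ is a place of $X'$, with the same modulus. Then $E_C(X)\simeq E_C(X')$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:generic}]
1) \emph{Dimension zero.} Let $X$ be a point and $x$ a class of $E(X)$. Its pullback to $X\otimes\A^1$ vanishes outside a finite set $C$. By Lemma \ref{lm:exc}(a) it glues with the zero class on $(X\otimes P)\setminus C$ to a class on $X\otimes P$. By $\A^1$-invariance, the values of this class at $0$, $1$ and $\infty$ agree. So $x=0$. Thus $E$ vanishes at all generic points.

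2) \emph{Supports in a zero section.} Put $E^{(c)}(X)=E_{X^\circ\times0}(X\otimes\A^c)$ for $c\geq1$. These presheaves are $\A^1$-invariant and have descent. By Lemma \ref{lm:exc}(a), $E^{(1)}(\cK_X)$ is a direct summand of the fibre of
\[E(\cK_X\otimes\A^1)\to E(\cK_{X\otimes\A^1}),\]
namely the summand indexed by the closed point $0\in\A^1_\kappa$. Both terms are zero, so $E^{(1)}$ vanishes at all generic points. The same lemma gives $E^{(c+1)}=(E^{(c)})^{(1)}$. By induction, every $E^{(c)}$ vanishes at all generic points.

3) \emph{The general case.} We may assume that $X^\circ$ is connected. Filter $E(X)$ by codimension of supports in $X^\circ$. By Lemma \ref{lm:exc}(a), the graded pieces are $E(\cK_X)$ and direct sums of the complexes
\[E_z=\colim_{X_1\ni z}E_{\ol{\{z\}}\cap X_1}(\ol X,X_1,X^\infty)\]
over the points $z\in X^\circ$ of a given codimension $c\geq1$.

Since $k$ is perfect, $C^\circ=\ol{\{z\}}\cap X_1$ is smooth for small $X_1$. After shrinking further, there are \'etale maps
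\[X_1\leftarrow X'^\circ\to C^\circ\times\A^c\]
under which the preimages of $C^\circ$ and of $C^\circ\times0$ coincide and map isomorphically to them \cite[Lemma 3.2.28]{MV}. Let $C$ be the triple $(\ol C,C^\circ,X^\infty|_{\ol C})$, where $\ol C$ is the closure in $\ol X$.

Compactify $X'^\circ$ over $\ol X\times\ol C\times\PP^c$. Blow up so that the pullbacks of $X^\infty$ and $C^\infty$ are locally comparable, and take their maximum as the modulus. The resulting triple $X'$ maps to $(\ol X,X_1,X^\infty)$ and to $C\otimes\A^c$. Both maps satisfy the hypothesis of Lemma \ref{lm:exc}(b), and this remains true as $X_1$ shrinks. Hence $E_z\simeq E^{(c)}(\cK_C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We now work with presheaves on $\MSm$. Call such a presheaf \emph{null} if it has no nonzero maps to $\cube$-invariant presheaves. Null presheaves form a localising subcategory, and a $\cube$-invariant null presheaf is zero.

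Suppose that $K$ has a \emph{contraction}, that is, a map $K\to K^{\cube}$ equal to $0$ at $0$ and to $\id$ at $1$. Then $K$ is null. Indeed, for $\cube$-invariant $E$ the two evaluations $E^{\cube}\to E$ agree. A contraction of $K$ also induces one of $K^P$.

1) Let $F$ be a presheaf on $\Tri$. Scalar multiplication $\A^n\otimes\cube\to\A^n$ contracts the fibre of the evaluation $F^{\A^n}\to F$ at the origin. So $F\to SF$ has null cone on $\MSm$. By Theorem \ref{th:triples}, so does $\eta\colon Z(Y)\to\widetilde A_Y$.

2) For $F\in\mathcal D$ let $\gamma F$ be the presheaf $X\mapsto R\Hom_{\mathcal D}(\Ztr(X),F)$. By Theorem \ref{th:KMSY}, $\gamma$ preserves colimits and $\gamma\Ztr(Y)=Z(Y)$. Identify $\uMDM(k)$ with the $\cube$-invariant objects of $\mathcal D$. The cone of $\Ztr(Y)\to M(Y)$ lies in the localising subcategory generated by the objects
\[K_N=\ker\bigl(\Ztr(N\otimes\cube)\to\Ztr(N)\bigr).\]
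Multiplication is a morphism $\cube\otimes\cube\to\cube$, and it contracts $\gamma K_N$. Hence the maps
\[Z(Y)\to\gamma M(Y),\qquad A_Y\to(\gamma M(Y\otimes P))^P\]
have null cones for every modulus pair $Y$.

3) These two maps commute with tensoring by $e$. By steps 1) and 2), the twisting map
\[R\Hom(M(-),M(Y))\to R\Hom(M(-)(1),M(Y)(1))\]
has null cone. Both sides are $\cube$-invariant, so this map is an equivalence.

The motives $M(X)$ are compact generators, and their twists are compact. So the twisting map is an equivalence for all objects, first in the second variable and then in the first. This proves the first part of the theorem. The second part follows from the full embeddings in Theorem \ref{th:KMSY}.
\end{proof}

\section{Appendix. Descent and excision for triples.}

Here we prove the two lemmas on the topology of triples. The first extends the sheaf theory of \cite{KMSY1}.

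\begin{proof}[Proof of Lemma \ref{lm:R}]
We need two observations.

First, let $\ol V\to\ol X$ be \'etale. Then every model $\ol V'$ of $V$ is dominated by the pullback of a model of $X$. Indeed, by \cite{RG} there is a normal model $\ol X'$ over which the strict transform of $\ol V'$ is flat, hence quasi-finite. This strict transform is proper, birational and quasi-finite over the normal scheme $\ol V\times_{\ol X}\ol X'$, so it is isomorphic to it.

Second, let $N\to X$ be a morphism that extends to a normal $\ol N$. Then every lift $N\to V$ in $\Tri$ extends to $\ol N$. Indeed, the closure of its graph in $\ol N\times_{\ol X}\ol V$ is proper, birational and quasi-finite over $\ol N$.

Call a presheaf on pairs $(j,V)$ \emph{locally acyclic} if each cohomology class dies on a Nisnevich cover of a model of $V$. By the first observation, these presheaves form a localising subcategory. For such a presheaf $K$ we have
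\[\colim_{\ol B}R\Gamma_{\Nis}(\ol B,K(j,-))=0.\]
To see this, use the spectral sequence with terms $H^p_{\Nis}(\ol B,\mathcal H^qK)$, $0\leq p\leq\dim B_j$. A class in such a group comes from a subsheaf generated by finitely many sections. By the first observation, these sections become locally zero on a common model.

Now let $F\to F'$ be the localisation that imposes descent in $V$, and put $RF(j)=F'(j,B_j)$. The cone of $F\to F'$ is built by colimits from Mayer--Vietoris complexes of representable presheaves and from the presheaves represented by empty triples. These are locally acyclic, by the second observation and the corresponding fact for schemes. Also $F'(j,B_j)=R\Gamma_{\Nis}(\ol B,F'(j,-))$ for every model $\ol B$. This proves the formula for $RF$.

Naturality follows from the universal property of $F'$. Compatibility with colimits holds because descent is preserved by colimits. The same argument applies to presheaves on $\Tri$ and gives the last two assertions.
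\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:exc}]
(a) Let $C$ and $C'$ be disjoint nowhere dense closed subsets of the interior of a triple $X$. We must show that $E$ takes the square formed by $X$, $X\setminus C$, $X\setminus C'$ and $X\setminus(C\cup C')$ to a cartesian square. After blowing up the intersection of the closures of $C$ and $C'$, the closures are disjoint. Their complements then cover $\ol X$. Over each complement, two parallel arrows of the square are isomorphisms. Zariski descent gives the claim.

(b) By Zariski descent, $E_C(X)$ does not change if $\ol X$ is replaced by an open neighbourhood of the closure $\ol C$.

Choose models such that $f$ extends to $\ol X'\to\ol X$, the divisor $X'^\infty-f^*X^\infty$ is effective, and both $\ol X-X^\circ$ and $\ol X'-X'^\circ$ are supports of Cartier divisors. By the hypothesis on places, the closure $\ol C'$ of $C$ in $\ol X'$ is proper over $\ol C$. So it is dominated by a blow-up of $\ol C$ with centre outside $C$ \cite{RG}. Blow up $\ol X$ in this centre and take the strict transform of $\ol X'$. We then have $\ol C'=\ol C$. By the hypothesis on moduli, $X'^\infty-f^*X^\infty$ does not meet $\ol C$, and we remove it from $\ol X'$.

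Locally write $\ol X=\Spec B$ and $X^\circ=\Spec B[1/\varpi]$, where $\varpi$ is an equation of the boundary divisor. Let $I\subset B$ be the ideal of $\ol C$. The rings $B[I/\varpi^n]$ glue to a scheme $\ol X_n$, which is an open neighbourhood of the closure of $C$ in a model of $X$. This closure is still isomorphic to $\ol C$. Hence $E_C(X_n)=E_C(X)$. The limit $\ol X_\infty$ of the schemes $\ol X_n$ is locally the spectrum of
\[B+I[1/\varpi]=B[1/\varpi]\times_{\mathcal O(C)}\mathcal O(\ol C).\]
Define $\ol X'_n$ and $\ol X'_\infty$ in the same way.

After shrinking $\ol X'$ around $\ol C$, it is covered by affine opens, each mapping to an affine open of $\ol X$ that has the same intersection with $\ol C$. Over such a pair of opens, $\ol X'_\infty\to\ol X_\infty$ is obtained by patching the \'etale map of interiors with the identity of $\ol C$. By patching of \'etale algebras over a fibre product of rings \cite{F,TT}, it is \'etale. Its restriction over $X^\circ$ is $X'^\circ$, and it is an isomorphism over $\ol C$.

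So this map descends to an \'etale morphism $\ol V_n\to\ol X_n$ for large $n$, which is an isomorphism over $\ol C$. Nisnevich descent gives $E_C(X_n)\simeq E_C(V_n)$. The towers $(\ol V_n)$ and $(\ol X'_n)$ consist of schemes of finite type, have affine transition maps, and have the same limit, compatibly with interiors and moduli. They are therefore pro-isomorphic, and
\[E_C(X)=\colim_nE_C(V_n)=\colim_nE_C(X'_n)=E_C(X').\qedhere\]
\end{proof}

\end{document}
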